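# Broadcasting and Multiple Descriptions When the Side Information Is Delayed

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single decoder gains nothing from learning the past symbols of a memoryless source. With several decoders, such delayed side information, or feedforward, is known to help, but its value has been determined in very few cases. In this paper, the capacity region of every two-receiver discrete memoryless broadcast channel with feedforward is derived. The region has a single-letter description, does not depend on the delay, and can be computed to any prescribed accuracy. Then, for any number of receivers, single-letter characterizations are given for lossy transmission over a degraded broadcast channel and for symmetric multiple descriptions, with arbitrary distortion metrics. For successively refinable sources, degradedness and symmetry are not needed, and the point-to-point bounds are jointly tight. The lossy results hold for memoryless sources with any delay and for Markov sources with unit delay. Finally, binary and Gaussian examples are worked out.

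**Index Terms:** Feedforward, delayed side information, broadcast channel, multiple descriptions, successive refinement, joint source-channel coding.

## I. Introduction

Consider a server that knows a sequence $S^n=(S_1,\dots,S_n)$ in advance, such as a schedule of prices, and broadcasts information about it to several agents. At time $i$, each agent must estimate the feature of $S_i$ that concerns it. After a delay of $d\geq1$ steps, the true value $S_i$ becomes public. The estimate at time $i$ may therefore depend on the agent's received signal and on $S^{i-d}$. The agents may have different noisy channels, or they may receive different subsets of a collection of packets.

Simeone and Permuter [1] studied delayed side information over noiseless links, with one decoder or with two decoders whose observations are nested. There, its value comes entirely from the memory of the source. They also pointed out that in larger networks it can help even without memory. This paper determines by how much, for the basic networks with one encoder.

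### A. Preliminary Considerations and Related Work

We begin with what is known for one decoder.

**Lemma 1** [2], [3]. *For a memoryless source and any delay $d\ge1$, giving $S^{i-d}$ to the decoder at time $i$ leaves the rate-distortion function unchanged.*

A small example shows why this fails for several decoders. Let $S_i=(A_i,B_i)$ consist of two independent fair bits. Each of two descriptions must deliver $A_i$, and together they must also deliver $B_i$. Without side information, this takes three bits per symbol in total. With $d=1$, two bits suffice: send $A_i\oplus B_{i-1}$ in one description and $A_i$ in the other. A decoder with only the first description cancels $B_{i-1}$ using its side information. A decoder with both reads $B_i$ from position $i+1$.

Pradhan [4] showed that, with feedforward, two descriptions of a memoryless Gaussian source can be optimal for all three decoders at once. For discrete sources, Venkataramanan and Pradhan [5] gave a two-description inner bound based on block Markov coding, and showed that feedforward can enlarge the region. Their scheme is the closest precedent for ours. We are not aware of earlier exact results on the gain from feedforward with more descriptions or over noisy broadcast channels.

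Without feedforward, these problems are notoriously hard. Marton's inner bound for the two-receiver broadcast channel was recently shown to be suboptimal [7]. A description of that capacity region through auxiliary state variables appears in [8], but we know of no formula from which it can be computed to a prescribed accuracy. The Zhang–Berger region for two descriptions is also suboptimal, even with a lossless central decoder [9]. A Gaussian source cannot be sent optimally at two signal-to-noise ratios under bandwidth expansion [10].

Exact results for general broadcast channels do exist under other forms of assistance. These include receivers that know certain messages in advance [11], [12], and non-signaling correlations [13]. In our model, a receiver learns nothing about a memoryless source symbol from its side information until every deadline for that symbol has passed.

### B. Contributions

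The system model is given in Sec. II. The main results are as follows.

- We derive the capacity region of an arbitrary two-receiver broadcast channel with feedforward, with common and private data, and prove that it is computable. The result extends to lossy transmission (Sec. III).
- For any number of receivers, we characterize lossy transmission of an arbitrary source over a degraded broadcast channel, and of a successively refinable source over an arbitrary broadcast channel (Sec. IV).
- For any number of descriptions, we solve the multiple description problem in three cases: symmetric constraints, successively refinable sources, and individual decoders with a lossless central decoder. The second case includes every finite Markov source under Hamming distortion (Sec. IV).
- We evaluate the results for binary and Gaussian models. For instance, the sum capacity of the binary skew-symmetric channel with feedforward is exactly $\log_2(4/3)$ (Sec. V).

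Throughout, the whole source symbol is fed forward. In [1], only one coordinate of the source pair is. The two assumptions agree when the other coordinate is a function of it.

## II. System Model

The source $\{S_i\}$ is a stationary process on a finite alphabet $\mathcal S$. We treat two cases together:

1. the source is i.i.d. and the delay $d\geq 1$ is arbitrary;
2. the source is an irreducible Markov chain and $d=1$.

The *context* $S_i'$ is a constant in the first case and equals $S_{i-1}$ in the second. Thus $S_i$ is independent of $S_0^{i-1}$ given $S'_i$. We write $(S',S)$ for a pair distributed as $(S'_i,S_i)$, and $\pi$ for the law of $S'$.

The broadcast channel $p(y_1,\dots,y_K|x)$ is memoryless, has finite alphabets, and has no feedback. An $(n,N)$ code consists of an encoder $X^N=f(S^n)$ and decoders
$$Z_{k,i}=g_{k,i}(Y_k^N,S^{i-d}),\qquad k\in[1,K],\ i\in[1,n].$$
Receiver $k$ has a finite reproduction alphabet and a distortion metric $\rho_k(s,z)\in[0,\rho_{\max}]$. The levels $(D_1,\dots,D_K)$ are *achievable at bandwidth ratio* $\kappa>0$ if, for every $\epsilon>0$ and all large $n$, there is a code with $N\le n(\kappa+\epsilon)$ and
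$$\frac1n\sum_{i=1}^n \mathrm E[\rho_k(S_i,Z_{k,i})]\le D_k+\epsilon\quad\text{for all }k. \tag{1}$$
A receiver may also produce several estimates, each with its own constraint. As in [1], *lossless* means Hamming distortion with level zero.

In the *multiple description* model, the encoder produces $L$ messages, where $M_l$ has at most $n(R_l+\epsilon)$ bits. For each nonempty $\mathcal L\subseteq[1,L]$, a decoder sees $(M_l)_{l\in\mathcal L}$ and the delayed source. It has metric $\rho_{\mathcal L}$ and level $D_{\mathcal L}$. We put $R_{\mathcal L}=\sum_{l\in\mathcal L}R_l$.

For a metric $\rho$, the point-to-point rate-distortion function with feedforward is (see [1])
$$R_\rho(D)=\min_{p(z|s,s'):\ \mathrm E[\rho(S,Z)]\le D} I(S;Z|S'). \tag{2}$$
We consider only levels for which the minimization is feasible. On this range, $R_\rho$ is convex, nonincreasing and continuous.

The source is *successively refinable under* $\rho$ if, for every finite list $D_1\ge\dots\ge D_K$, there is a $p(z_1,\dots,z_K|s,s')$ such that
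$$\mathrm E[\rho(S,Z_k)]\le D_k,\qquad I(S;Z_1,\dots,Z_k|S')=R_\rho(D_k)\quad\text{for all }k. \tag{3}$$
Equitz and Cover [14] proved that memoryless finite sources are successively refinable under Hamming distortion. Appendix D verifies (3) for Markov sources as well.

*Notation:* $[a,b]$ denotes an interval of integers when used for indices, $x_a^b=(x_a,\dots,x_b)$, and $x^b=x_1^b$. Logarithms are binary, $h$ is the binary entropy function, and $a^+=\max(a,0)$. We write $\delta(\epsilon)$ for any quantity that vanishes with $\epsilon$, and $I_k(p)$ for $I(X;Y_k)$ under the input law $p$. Typicality is as in [6].

## III. Two-Receiver Model

In this section $K=2$ and the channel is arbitrary. A *chain* is a finite sequence $U^T$ of finite-valued random variables such that $U^T-X-(Y_1,Y_2)$ is Markov. Define
$$\Gamma(p)=\sup\ \sum_{t=1}^T\max\big\{I(U_t;Y_1|U^{t-1}),\ I(U_t;Y_2|U^{t-1})\big\}, \tag{4}$$
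where the supremum is over all chains with $X\sim p$. We call the sum the *value* of the chain.

### A. Lossless Transmission

Let $S_i=(A_{0,i},A_{1,i},A_{2,i})$ consist of three independent i.i.d. data streams with entropies $H_0,H_1,H_2$. Receiver $k$ wants the common stream $A_0$ and its private stream $A_k$.

**Proposition 1.** *For any two-receiver broadcast channel and any delay $d\ge1$, lossless transmission is achievable at bandwidth ratio $\kappa$ if and only if, for some input law $p$,*
$$H_0+H_1\le\kappa I_1(p),\qquad H_0+H_2\le\kappa I_2(p),\qquad H_0+H_1+H_2\le\kappa\,\Gamma(p). \tag{5}$$

With $\kappa=1$, the union over $p$ of the sets (5) is the capacity region with feedforward. Achievability is proved in Sec. III-B and the converse in Appendix A.

*Remark 1.* A chain describes the layers of a superposition code. Ordinarily, a receiver can remove an earlier layer only if it is able to decode it. With feedforward, the earlier layers can carry data that are already public. Each layer can then run at the rate of whichever receiver is better for it, which explains the maximum in (4).

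*Remark 2.* Chains of length two give $\Gamma(p)\ge I(U;Y_1)+I(X;Y_2|U)$, and likewise with the receivers exchanged. Hence the whole Nair–El Gamal *outer* bound for private messages [6] becomes achievable with feedforward. In the other direction, $\Gamma(p)\le I(X;Y_1,Y_2)$ for every coupling of the two marginal channels. So, for $H_0=0$, the region lies inside Sato's bound, which is the capacity region under non-signaling assistance [13]. Both inclusions can be strict (Sec. V-A).

Formula (4) involves one channel use, but the length of the chain is unbounded. The next result shows that it can nevertheless be evaluated. Let $q=|\mathcal X|\geq2$, and let $\operatorname{conc}$ denote the upper concave envelope on the simplex of input laws. Put $\Gamma_0=0$ and
$$\Gamma_M=I_{k(M)}+\operatorname{conc}\big(\Gamma_{M-1}-I_{k(M)}\big), \tag{6}$$
where $k(M)=1$ for odd $M$ and $k(M)=2$ for even $M$.

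**Proposition 2.** *The function $\Gamma$ is continuous and concave. It is the least function $\Phi\ge0$ for which both $\Phi-I_1$ and $\Phi-I_2$ are concave. Each $\Gamma_M(p)$ is a maximum over $M$ auxiliary variables with at most $q$ values each, and*
$$0\le\Gamma(p)-\Gamma_M(p)\le c_q\,M^{-1/(q+2)}\log M\qquad(M\ge2), \tag{7}$$
*where $c_q$ is an effective constant that depends only on $q$.*

The proof is in Appendix C.

*Remark 3.* Alternating concave envelopes and least majorants were used by Ma and Ishwar [15] for interactive source coding. For that problem, an effective convergence rate is due to Braverman and Schneider [16]. Bound (7) plays the same role here: it makes the region (5) computable to any prescribed accuracy.

### B. Proof of Achievability for Proposition 1

The scheme has three ingredients, which we state generally enough to reuse. They are a layered source code, a channel code whose messages are decoded in a fixed order, and a schedule that supplies the earlier messages through feedforward.

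The source code combines successive refinement [17] with the multiplexing technique of [1].

**Lemma 2.** *Fix $p(z_1,\dots,z_K|s,s')$ and $0<\epsilon<1/2$. For all large $\ell$ there are bit strings $Q_1,\dots,Q_K$, deterministic functions of $S^\ell$, with lengths*
$$|Q_k|\le(1-\epsilon)\,\ell\, I(S;Z_k|Z^{k-1},S'),$$
*such that a decoder with $Q_1,\dots,Q_k$ and the delayed source attains distortion at most $\mathrm E[\rho_k(S,Z_k)]+\delta(\epsilon)$.*

*Proof.* For each context $a$, list the samples $S_i$, $i\ge2$, with $S_i'=a$. By the strong Markov property, they are i.i.d. with law $p(s|a)$. Keep the first $n_a=\lfloor(1-2\epsilon)\ell\pi(a)\rfloor$ of them. By the ergodic theorem, with probability tending to one, all the kept samples lie in the block. Otherwise the encoder outputs default strings.

Encode each list with the standard superposition code for successive refinement [17], [6]. Stage $k$ uses $\lfloor(1+\epsilon)n_aI(S;Z_k|Z^{k-1},S'=a)\rfloor$ bits, and for large $\ell$ its distortion is at most $\mathrm E[\rho_k|S'=a]+\epsilon$. A stage with zero mutual information needs only one codeword. Let $Q_k$ concatenate the stage-$k$ indices. The length bound follows from $(1+\epsilon)(1-2\epsilon)\le1-\epsilon$.

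At time $i$ the decoder knows the context, and it outputs the next unused symbol of the corresponding reconstruction. At most $2\epsilon\ell+|\mathcal S|$ samples are left undescribed, and they add $\delta(\epsilon)$ to the distortion. ∎

For the channel code, fix a chain $U^T$ and a block length $\ell'$. Let $w_1,\dots,w_J$ be bit strings, split into $T$ consecutive groups. Say that receiver $k$ is *entitled* to a message $w_j$ in group $t$ if
$$\sum_{j'\ge j,\ w_{j'}\text{ in group }t}|w_{j'}|\ \le\ (1-\epsilon')\,\ell'\, I(U_t;Y_k|U^{t-1}). \tag{8}$$
Here $\epsilon'>0$ is fixed, and any number of receivers is allowed. The use of known messages to shrink a codebook follows [11], [12].

**Lemma 3.** *There is a random code of length $\ell'$ in which each receiver $k$ recovers each message $w_j$ to which it is entitled from $(Y_k^{\ell'},w^{j-1})$. The error probability, averaged over the code, tends to zero uniformly in the message values as $\ell'\to\infty$.*

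*Proof.* For each value of the messages in groups $1,\dots,t$, draw a codeword $\mathbf u_t$ letter by letter from $p(u_t|u^{t-1})$, conditionally on its ancestors $\mathbf u_1,\dots,\mathbf u_{t-1}$. For each full message tuple, draw the channel input from $p(x|u^T)$.

Let $w_j$ lie in group $t$. A receiver that knows $w^{j-1}$ knows $\mathbf u_1,\dots,\mathbf u_{t-1}$. It searches the remaining messages of group $t$ for a unique $\mathbf u_t$ that is jointly typical with these codewords and with its output. The true codeword is typical with probability tending to one. Every other candidate is conditionally independent of the output given the ancestors. By (8) and the packing lemma [6], the probability that one of them is typical tends to zero. If the mutual information in (8) is zero, there is nothing to decode. ∎

The schedule is a diagonal interleaving, as in streaming erasure codes [18], applied here to whole source blocks.

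**Lemma 4.** *Split the source into $B$ blocks of length $\ell\ge d$, and let $w_j(b)$ be a deterministic function of block $b$. Suppose a random code has the property stated in Lemma 3. Then $B+2J-2$ uses of it deliver each $w_j(b)$ to the receivers entitled to it by the first instant of source block $b$. For fixed $B$, the error probability vanishes as the block lengths grow.*

*Proof.* In channel block $c$, send
$$\big(w_1(c-2J+2),\ w_2(c-2J+4),\ \dots,\ w_J(c)\big), \tag{9}$$
with all-zero strings for out-of-range blocks. Message $w_j(b)$ travels in channel block $b+2(J-j)$. The messages that precede it there are $w_{j'}(b-2(j-j'))$ for $j'<j$, which depend only on source blocks $1,\dots,b-2$.

Since $d\le\ell$, every receiver knows these source blocks at the first instant of block $b$. It recomputes the preceding messages exactly and decodes $w_j(b)$. Errors do not propagate. A union bound over the channel blocks, followed by averaging over the source, yields a deterministic code with vanishing error probability. ∎

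We always apply Lemma 4 with $B\ge 2J/\epsilon$ fixed, $\ell=\lfloor n/B\rfloor$ and $\ell'=\lceil\kappa\ell\rceil$. Then $N\le n(\kappa+\delta(\epsilon))$ for large $n$. Decoding errors and the fewer than $B$ leftover samples add $o(1)$ to the distortions.

*Proof of achievability.* Let $p$ satisfy (5). Choose a chain of value at least $(1-\epsilon/3)\Gamma(p)$. Appending $X$ does not decrease the value, so assume $U_T=X$. With $a_{k,t}=I(U_t;Y_k|U^{t-1})$, we then have $\sum_ta_{k,t}=I_k(p)$.

Set $\epsilon'=\epsilon/3$. Give group $t$ two messages, in this order, of lengths
$$\lfloor(1-\epsilon')\ell'\,|a_{1,t}-a_{2,t}|\rfloor\quad\text{and}\quad\lfloor(1-\epsilon')\ell'\min(a_{1,t},a_{2,t})\rfloor .$$
The receiver with the larger $a_{k,t}$ is entitled to both messages. The other receiver is entitled to the second.

By Lemma 4, the channel now acts as three noiseless links. A common link carries $c_0$ bits per source block, and private links carry $c_1$ and $c_2$ bits. For large $\ell$,
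$$c_0+c_k\ge(1-\epsilon)\kappa\ell I_k(p),\qquad c_0+c_1+c_2\ge(1-\epsilon)\kappa\ell\,\Gamma(p). \tag{10}$$

By Lemma 2, each block of stream $j$ can be described by $n_j\le(1-\epsilon)\ell H_j$ bits with Hamming distortion $\delta(\epsilon)$. By (5) and (10),
$$n_0+n_k\le c_0+c_k,\qquad n_0+n_1+n_2\le c_0+c_1+c_2. \tag{11}$$

It remains to route the bits. For receiver $k$, write its private string followed by the common string, and send the first $c_k$ bits on its private link. This leaves a suffix of length $(n_0+n_k-c_k)^+\le c_0$. Send the union of the two suffixes on the common link. If one suffix lies within the common string, the suffixes are nested, so their union has at most $c_0$ bits. Otherwise the union has $n_0+n_1+n_2-c_1-c_2\le c_0$ bits. ∎

*Remark 4.* For memoryless sources, one code works for all delays up to $\ell=\lfloor n/B\rfloor$. The delay may therefore be unknown to the encoder, differ between receivers, and grow as $o(n)$. The same holds for all the results below.

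### C. Lossy Transmission

Let $S=(S^{(1)},\dots,S^{(m)})$ have components that are conditionally independent given $S'$. Let the metric $\rho^{(j)}$ depend on the source only through $S^{(j)}$, and assume that the source is successively refinable under each $\rho^{(j)}$. Receiver $k$ requires level $D_{kj}$ under $\rho^{(j)}$. Write $r_{kj}=R_{\rho^{(j)}}(D_{kj})$.

**Proposition 3.** *For any two-receiver broadcast channel, the levels $(D_{kj})$ are achievable if and only if, for some $p$,*
$$\sum_j r_{kj}\le\kappa I_k(p)\quad(k=1,2),\qquad\sum_j\max(r_{1j},r_{2j})\le\kappa\,\Gamma(p). \tag{12}$$

*Proof of achievability.* By (3) and Lemma 2, component $j$ has a base layer of at most $(1-\epsilon)\ell\min(r_{1j},r_{2j})$ bits and a refinement of at most $(1-\epsilon)\ell|r_{1j}-r_{2j}|$ bits. Put all base layers in the common string. Put each refinement in the private string of the receiver that needs it. Then (10) and (12) give (11), and the routing above applies. ∎

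The converse is in Appendix A.

*Remark 5.* Some assumption on the source is needed. Suppose the channel consists of one common link and two private links. The converse for the Gray–Wyner system [6] uses the common message together with $S^{i-1}$ as its auxiliary variable, so it remains valid with feedforward. For a general dependent pair, three entropy conditions of the form (5) are therefore insufficient.

## IV. Any Number of Receivers

We now allow any $K$, and start with noisy channels.

**Proposition 4.**

*(a) For any broadcast channel, the levels $(D_1,\dots,D_K)$ are achievable if there are $p(x)$ and $p(z_1,\dots,z_K|s,s')$ such that*
$$I(S;Z_1,\dots,Z_k|S')\le\kappa I(X;Y_k),\qquad \mathrm E[\rho_k(S,Z_k)]\le D_k\quad\text{for all }k. \tag{13}$$

*(b) If $Y_k$ is a stochastically degraded version of $Y_{k+1}$ for every $k<K$, condition (13) is also necessary.*

*(c) Suppose all receivers use a metric $\rho$ under which the source is successively refinable. Then, for any broadcast channel, the levels are achievable if and only if, for some $p(x)$,*
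$$R_\rho(D_k)\le\kappa I(X;Y_k)\quad\text{for all }k. \tag{14}$$

*Remark 6.* Condition (13) is the successive refinement region [17] with cumulative rates $\kappa I(X;Y_k)$. On the channel side, the usual tradeoff of superposition coding disappears, and the receivers interact only through the choice of $p(x)$.

*Remark 7.* Part (b) also covers side information that may or may not be delayed, as in [1]. Let $d=1$, and suppose a receiver additionally sees a function of the current symbol $S_i$. Take its reproduction letter to be a map from that observation to an estimate. This changes only its reproduction alphabet and its metric.

We next turn to multiple descriptions.

**Proposition 5.** *For any number $L$ of descriptions, the following hold.*

*(a) Suppose $R_l=R$ for all $l$, and every decoder with $k$ descriptions has metric $\rho_k$ and level $D_k$. The levels are achievable if and only if some $p(z_1,\dots,z_L|s,s')$ satisfies*
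$$I(S;Z_1,\dots,Z_k|S')\le kR,\qquad\mathrm E[\rho_k(S,Z_k)]\le D_k\quad\text{for all }k. \tag{15}$$

*(b) Suppose all decoders use a metric $\rho$ under which the source is successively refinable. Arbitrary rates and levels are achievable if and only if*
$$R_\rho(D_{\mathcal L})\le R_{\mathcal L}\quad\text{for every nonempty }\mathcal L. \tag{16}$$

*(c) Suppose the only constraints are arbitrary metrics $\rho_l$ and levels $D_l$ for the single descriptions, and lossless recovery from all $L$ descriptions. They are achievable if and only if*
$$R_{\rho_l}(D_l)\le R_l\quad\text{for all }l,\qquad H(S|S')\le\sum_lR_l. \tag{17}$$

*Remark 8.* Part (b) says that all $2^L-1$ decoders can operate on the rate-distortion curve simultaneously. Its Gaussian version (Sec. V-C) reduces to Pradhan's theorem [4] for two descriptions of a memoryless source. Part (c) contains the class of problems in which the Zhang–Berger region fails without feedforward [9].

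The converses are in Appendix B.

### A. Proof of Achievability of Proposition 4 and Proposition 5

*Proposition 4.* Take the strings of Lemma 2 in reverse order, $(w_1,\dots,w_K)=(Q_K,\dots,Q_1)$. Place them in a single group with $U_1=X$, and set $\epsilon'=\epsilon$. By (13),
$$|Q_1|+\dots+|Q_k|\le(1-\epsilon)\ell\, I(S;Z^k|S')\le(1-\epsilon)\ell' I(X;Y_k).$$
So receiver $k$ is entitled to $Q_k,\dots,Q_1$. Lemma 4 delivers these strings on time, which proves (a). For (c), relabel the receivers so that $D_1\ge\dots\ge D_K$, and use the test channel in (3).

*Proposition 5, parts (a) and (b).* Replace the channel code by random binning. In each block, let description $l$ be an independent, uniformly random function of $(w_1,\dots,w_J)$ with $\lceil\ell(R_l+\epsilon)\rceil$ output bits.

Suppose decoder $\mathcal L$ knows $w^{j-1}$ and $\sum_{j'\ge j}|w_{j'}|\le\ell R_{\mathcal L}$. By the union bound, a wrong value of $(w_j,\dots,w_J)$ matches its descriptions with probability at most $2^{-\ell\epsilon}$. This is the property that Lemma 4 requires.

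With the source layers in reverse order, decoder $\mathcal L$ therefore obtains $Q_1,\dots,Q_k$ whenever $I(S;Z^k|S')\le R_{\mathcal L}$. Description $l$ has rate at most $R_l+\delta(\epsilon)$. Part (a) follows from (15). For (b), sort the levels $D_{\mathcal L}$ in decreasing order and use (3).

*Proposition 5, part (c).* Let $\mathbf s(b)$ denote source block $b$. Let $Q^{(l)}(b)$ be its one-layer description from Lemma 2 for the pair $(\rho_l,D_l)$. This string has at most $\ell R_l$ bits, and we set it to zero for $b>B$. For $b=1,\dots,B+2$, description $l$ contains
$$\phi_{l,b}\big(\mathbf s(1),\dots,\mathbf s(b-2),\,Q^{(l)}(b)\big),$$
where the $\phi_{l,b}$ are independent uniformly random functions with $\lceil\ell(R_l+\epsilon)\rceil$ output bits. At the start of block $b$, decoder $l$ knows every argument but the last. It recovers $Q^{(l)}(b)$ with error probability at most $2^{-\ell\epsilon}$.

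By the asymptotic equipartition property, some set $\mathcal G$ of at most $2^{\ell(H(S|S')+\epsilon/2)}$ blocks has probability tending to one. The central decoder looks for a unique sequence in $\mathcal G^B$ that is consistent with all the descriptions.

At most $|\mathcal G|^{B-b+1}$ candidates first differ from the true sequence in block $b$. For each of them, the arguments of all the functions $\phi_{l,b+2},\dots,\phi_{l,B+2}$ differ from the true arguments. By (17), the probability that some wrong candidate is consistent is at most
$$\sum_{b=1}^B\Big(|\mathcal G|\,2^{-\ell(H(S|S')+\epsilon)}\Big)^{B-b+1}\le B\,2^{-\ell\epsilon/2}.$$
Averaging over the functions and taking $B$ large completes the proof. ∎

## V. Examples

### A. Binary-Input Broadcast Channels

Let $\mathcal X=\{0,1\}$, and identify the input law with $p=\Pr[X=1]$. Then
$$\Gamma(p)=\int_0^1\big(\min(p,u)-pu\big)\,\max\{-I_1''(u),-I_2''(u)\}\,du. \tag{18}$$

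To prove this, call the right side $\Phi$. The kernel is the Green function of $-d^2/dp^2$ with zero boundary values. Since $0\le -I_k''(u)\le \log e/(u(1-u))$, the function $\Phi$ is continuous and vanishes at both endpoints. It is nonnegative and each $\Phi-I_k$ is concave, so $\Gamma\le\Phi$ by Proposition 2. Conversely, $-\Gamma''\ge-I_k''$ as measures for both $k$, and hence $-\Gamma''\ge-\Phi''$. Thus $\Gamma-\Phi$ is concave and vanishes at the endpoints, which gives $\Gamma\ge\Phi$.

In the binary skew-symmetric channel, receiver 1 sees the input $0$ without error and sees a fair bit when the input is $1$. For receiver 2, the roles of the inputs are exchanged. Therefore
$$I_1(p)=h(p/2)-p,\qquad I_2(p)=I_1(1-p),\qquad -I_1''(u)=\frac{\log e}{u(2-u)}.$$
Receiver 1 attains the maximum in (18) exactly when $u\le1/2$. By symmetry and concavity, $\Gamma$ is largest at $p=1/2$, where
$$\Gamma(1/2)=2\int_0^{1/2}\frac u2\cdot\frac{\log e}{u(2-u)}\,du=\log\frac43\approx0.4150. \tag{19}$$
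Since $I_1(1/2)=I_2(1/2)\approx0.311$, the individual constraints allow this sum to be split equally. So (19) is the sum capacity with feedforward. Without feedforward, the sum capacity lies between $0.3616$ and $0.3726$ [19]. Sato's bound is $1/2$, because the two outputs together form an erasure channel with erasure probability $1/2$.

No finite chain attains (19). Consider the first layer after which the posterior probability $P$ of $\{X=1\}$ is nonconstant, and let $k$ be its better receiver. The value of the chain is at most $I_k(1/2)+\mathrm E[(\Gamma-I_k)(P)]$. The variable $P$ has mean $1/2$ and takes values on both sides of it. The concave function $\Gamma-I_k$ is strictly concave on one of these sides, so Jensen's inequality is strict. The length of the chain in (4) therefore cannot be bounded, even for binary inputs.

### B. Binary Markov Source

Let $S_i$ be a symmetric binary Markov chain with transition probability $0<\varepsilon\le1/2$, under Hamming distortion and with $d=1$. Then $R_\rho(D)=h(\varepsilon)-h(D)$ for $D\le\varepsilon$ [2], [1]. By Proposition 5(b), the full multiple description region for levels $D_{\mathcal L}\le\varepsilon$ is
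$$\sum_{l\in\mathcal L}R_l\ge h(\varepsilon)-h(D_{\mathcal L})\quad\text{for every nonempty }\mathcal L. \tag{20}$$

For $\varepsilon=1/2$, the source is memoryless and (20) holds for every delay. Take two descriptions of rate $1/2$ and a lossless central decoder. The least common side distortion is then $h^{-1}(1/2)\approx0.110$. Without feedforward it is $(\sqrt2-1)/2\approx0.207$ [20].

### C. Gauss-Markov Source

Let $S_i=\alpha S_{i-1}+W_i$ be stationary, with $|\alpha|<1$ and i.i.d. innovations $W_i\sim\mathcal N(0,\sigma^2)$. Use squared error and $d=1$; any delay is allowed if $\alpha=0$. The input has an average power constraint, and receiver $k$ has an additive Gaussian noise channel with signal-to-noise ratio $\gamma_k$. For every $\kappa$, the achievable levels are exactly
$$D_k\ge\sigma^2(1+\gamma_k)^{-\kappa}\quad\text{for all }k. \tag{21}$$
For multiple descriptions, they are exactly $D_{\mathcal L}\ge\sigma^22^{-2R_{\mathcal L}}$ for all $\mathcal L$.

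For the converse, let $O$ be a decoder's received signal or set of descriptions, and let $e_i$ be its mean square error at time $i$. The maximum entropy bound gives $I(S_i;O|S_0^{i-1})\ge\frac12\log(\sigma^2/e_i)$. Summing over $i$, applying Jensen's inequality, and bounding the sum by the capacity of the link gives the claims.

For achievability, replace Lemma 2 by a Gaussian successive refinement code [14] for the $\ell-1$ innovations inside each block. The decoder outputs $\alpha S_{i-1}+\hat W_i$, and it outputs zero for the first sample of a block. Use Lemma 3 with one group and a Gaussian codebook slightly below the power limit, counting violations of the limit as errors. For multiple descriptions, use random binning as in Sec. IV-A. Lemma 4 is unchanged. The reproduction codewords can be taken to have bounded power, so by the Cauchy–Schwarz inequality the error events add $o(1)$ to the distortions.

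Thus one code attains the point-to-point limit at any finite collection of signal-to-noise ratios. Without feedforward, this is impossible for $\alpha=0$ and $\kappa>1$, even with two receivers [10].

## VI. Concluding Remarks

Delayed side information that is useless to a single decoder can be valuable in a network, because it lets each receiver cancel data intended for the others. Scheduling the data to exploit this achieves the capacity region of every two-receiver broadcast channel. For any number of decoders, it reduces degraded broadcasting and symmetric multiple descriptions to successive refinement.

Several questions are not settled here. The converse of Appendix A is specific to two receivers, and we do not know the capacity region for three private streams. We have not solved the asymmetric two-description problem for arbitrary metrics with a lossy central decoder. Finally, noisy feedforward includes the classical problems as an extreme case, and our results do not address it.

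## Appendix A: Proof of Converse for Proposition 1 and Proposition 3

The main step is that (4) does not increase when chains are allowed to span many channel uses.

**Lemma 5.** *Let $V^T-X^N-(Y_1^N,Y_2^N)$ be Markov, with $V^T$ finite-valued, and let $\bar p$ be the average of the laws of $X_1,\dots,X_N$. Then*
$$\sum_{t=1}^T\max_{k=1,2}I(V_t;Y_k^N|V^{t-1})\le N\,\Gamma(\bar p). \tag{22}$$

*Proof.* Since $\max(a,b)=a+(b-a)^+$, a chain that ends with $X$ has value
$$I(X;Y_1)+\sum_t\big[I(U_t;Y_2|U^{t-1})-I(U_t;Y_1|U^{t-1})\big]^+. \tag{23}$$

For $\nu\in[1,N]$, let $G_\nu=(Y_1^{\nu-1},Y_{2,\nu+1}^N)$ and
$$\Delta_{t,\nu}=I(V_t;Y_{2,\nu}|G_\nu,V^{t-1})-I(V_t;Y_{1,\nu}|G_\nu,V^{t-1}).$$
By the chain rule,
$$\Delta_{t,\nu}=I(V_t;Y_1^{\nu-1},Y_{2,\nu}^N|V^{t-1})-I(V_t;Y_1^{\nu},Y_{2,\nu+1}^N|V^{t-1}).$$
The sum over $\nu$ telescopes, as in the Csiszár sum identity [6]:
$$\sum_\nu\Delta_{t,\nu}=I(V_t;Y_2^N|V^{t-1})-I(V_t;Y_1^N|V^{t-1}).$$
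Hence the left side of (22) equals
$$I(V^T;Y_1^N)+\sum_t\Big[\sum_\nu\Delta_{t,\nu}\Big]^+\ \le\ \sum_\nu\Big\{I(X_\nu;Y_{1,\nu})+\sum_t\Delta_{t,\nu}^+\Big\}.$$

The variable $G_\nu$ does not depend on $t$. Since the channel is memoryless, $(G_\nu,V_1,\dots,V_T,X_\nu)$ is a chain for channel use $\nu$. By (23), its value is at least the expression in braces, which is therefore at most $\Gamma(p_{X_\nu})$. Concavity of $\Gamma$ gives (22). ∎

Now fix a code for Proposition 3 with slack $\epsilon$. Let $V_1=S_0$, and let $V_2,V_3,\dots$ list the components $S_i^{(j)}$ in lexicographic order of $(i,j)$.

Suppose $V_t=S_i^{(j)}$. By conditional independence, $H(V_t|V^{t-1})=H(S_i^{(j)}|S_i')$. Receiver $k$'s estimate $Z_{kj,i}$ is a function of $(Y_k^N,V^{t-1})$. Therefore
$$I(V_t;Y_k^N|V^{t-1})\ge I(S_i^{(j)};Z_{kj,i}|S_i')\ge R_{\rho^{(j)}}\big(\mathrm E[\rho^{(j)}(S_i,Z_{kj,i})]\big). \tag{24}$$
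The last step uses the test channel $p(z_{kj,i}|s_i^{(j)},s_i')$ in (2).

Write $r^\epsilon_{kj}=R_{\rho^{(j)}}(D_{kj}+\epsilon)$. Summing (24) for a fixed $k$ and using convexity gives
$$n\sum_jr^\epsilon_{kj}\le I(X^N;Y_k^N)\le NI_k(\bar p).$$
If we instead choose, for each $j$, the receiver with the larger $r^\epsilon_{kj}$, then Lemma 5 gives
$$n\sum_j\max_kr^\epsilon_{kj}\le N\,\Gamma(\bar p).$$

Let $\epsilon\to0$ along a subsequence on which $\bar p$ converges. All the functions involved are continuous, so (12) follows. Proposition 1 is the special case of Hamming metrics, with level $0$ for the streams a receiver wants and level $1$ for the remaining stream. ∎

## Appendix B: Proof of Converse for Proposition 4 and Proposition 5

Let $O$ be an observation, and let $Z_i$ be any tuple of estimates determined by $(O,S^{i-1})$. Then
$$I(S^n;O|S_0)=\sum_i\big[H(S_i|S_i')-H(S_i|O,S_0^{i-1})\big]\ge\sum_iI(S_i;Z_i|S_i')\ge nI(S;Z|S'). \tag{25}$$
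Here $(S',S,Z)$ is the triple at a uniformly random time. The last inequality holds because, by stationarity, that time is independent of $(S',S)$. The expected distortions of this triple are the averages in (1).

For Proposition 4(b), each distortion depends only on one marginal channel, so we may assume physical degradedness. Take $O=(Y_1^N,\dots,Y_k^N)$ and $Z_i=(Z_{1,i},\dots,Z_{k,i})$. The left side of (25) is at most $I(X^N;Y_k^N)\le NI_k(\bar p)$. The input law $\bar p$ and the joint test channel are the same for all $k$. For Proposition 4(c), take $O=Y_k^N$ and $Z_i=Z_{k,i}$.

For Proposition 5, take $O=(M_l)_{l\in\mathcal L}$. The left side of (25) is then at most $n(R_{\mathcal L}+L\epsilon)$. For part (a), use $\mathcal L=[1,k]$, and let $Z_i$ collect the estimates of the decoders $[1,1],\dots,[1,k]$. For parts (b) and (c), use the estimate of decoder $\mathcal L$ alone, and note that $R_\rho(0)=H(S|S')$ under Hamming distortion.

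In each case the alphabets are fixed and finite. Letting $\epsilon\to0$ along a convergent subsequence of distributions gives (13)–(17). ∎

## Appendix C: Proof of Proposition 2

*Envelopes.* For any auxiliary variable $U$, we have $I(U;Y_k)=I_k(p)-\mathrm E[I_k(p_{X|U})]$. Induction on (6) therefore gives
$$\Gamma_M(p)=\sup_{U^M}\sum_{t=1}^MI(U_t;Y_{k(M+1-t)}|U^{t-1}). \tag{26}$$
By (6), the sequence $\Gamma_M$ is nondecreasing. Any chain can be padded with constant variables so that its better receivers alternate. Hence $\Gamma_M\uparrow\Gamma$. Also $\Gamma\le\log q$, since each term of (4) is at most $I(U_t;X|U^{t-1})$.

Each $\Gamma_M-I_{k(M)}$ is concave. Taking limits along odd and even $M$ shows that $\Gamma-I_1$ and $\Gamma-I_2$ are concave. As $I_k$ is concave, so are $\Gamma_M$ and $\Gamma$. If $\Phi\ge0$ and both $\Phi-I_k$ are concave, induction on (6) gives $\Gamma_M\le\Phi$. This proves the characterization of $\Gamma$ as the least such function.

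*Continuity.* For $0<\lambda<1$, put $\omega=h(\lambda)+\lambda\log q$. We claim that, for all input laws $p$ and $r$,
$$|\Gamma_M((1-\lambda)p+\lambda r)-\Gamma_M(p)|\le\omega. \tag{27}$$
The lower bound follows from concavity and $0\le\Gamma_M\le\log q$. For the upper bound, let a Bernoulli($\lambda$) variable $\Xi$ select whether $X$ is drawn from $p$ or from $r$, and generate the chain from $X$. Then
$$I(U_t;Y_k|U^{t-1})\le I(U_t;\Xi|U^{t-1})+I(U_t;Y_k|U^{t-1},\Xi).$$
Summing in (26) gives at most $h(\lambda)+(1-\lambda)\Gamma_M(p)+\lambda\Gamma_M(r)$, which proves (27).

Bound (27) also holds for $\Gamma$, for $I_1=\Gamma_1$, and by symmetry for $I_2$. Two laws at total variation distance $\lambda$ are mixtures with a common component of weight $1-\lambda$. So all these functions are continuous. By the Fenchel–Eggleston–Carathéodory theorem [6], each envelope in (6) is attained with at most $q$ points.

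*Rate of convergence.* We find two consecutive iterates that are close on average, and smooth them into a function that dominates $\Gamma$.

Let $\mu$ be the uniform probability measure on the simplex. The increments of $\Gamma_m$ sum to at most $\log q$. So for some $m\in[1,M-1]$, the function $e=\Gamma_{m+1}-\Gamma_m\ge0$ satisfies $\int e\,d\mu\le(\log q)/(M-1)$.

Fix a smooth probability density $\varphi$ with respect to $\mu$, compactly supported in the relative interior of the simplex and extended by zero. Define
$$(\mathcal Af)(p)=\int f((1-\lambda)p+\lambda r)\,\varphi(r)\,d\mu(r).$$
The operator $\mathcal A$ preserves concavity. We need two further properties.

First, $\Psi_k=I_k-\mathcal AI_k+\omega$ takes values in $[0,2\omega]$ by (27), and it is concave. Indeed, for fixed $r$, the difference $I_k(p)-I_k((1-\lambda)p+\lambda r)$ is affine plus a sum of terms $-u\log u+v\log v$. Here $u$ is an output probability under $p$, and $v=(1-\lambda)u+c$ with $c\ge0$. The second derivative of such a term in $u$ is $(-1/u+(1-\lambda)^2/v)/\ln 2\le0$.

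Second, a change of variables gives
$$(\mathcal Ae)(p)=\lambda^{-(q-1)}\int e(r)\,\varphi\Big(\frac{r-(1-\lambda)p}{\lambda}\Big)\,d\mu(r).$$
So the second derivatives of $\mathcal Ae$ along unit directions in the simplex are bounded by $\eta=c'_q\lambda^{-(q+1)}/M$. The constant $c_q'$ is determined by $q$ and the second derivatives of $\varphi$. Put $\Theta(p)=\frac\eta2(1-\|p\|_2^2)\geq0$. Then both $\Theta$ and $\mathcal Ae+\Theta$ are concave.

Now let
$$\Phi=\mathcal A\Gamma_{m+1}+\Psi_1+\Psi_2+\Theta\ \ge0 .$$
With $a=k(m)$ and $b=k(m+1)$, so that $\{a,b\}=\{1,2\}$, we have
$$\Phi-I_b=\mathcal A(\Gamma_{m+1}-I_b)+\omega+\Psi_a+\Theta,$$
$$\Phi-I_a=\mathcal A(\Gamma_m-I_a)+\omega+\Psi_b+(\mathcal Ae+\Theta).$$
Both right sides are concave. By the minimality of $\Gamma$ and by (27),
$$\Gamma\le\Phi\le\Gamma_{m+1}+5\omega+\eta/2\le\Gamma_M+5\omega+\eta/2.$$
Choosing $\lambda=M^{-1/(q+2)}$ proves (7). ∎

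## Appendix D: Proof of (3) for Hamming Distortion

We apply the classical Hamming test channels used in [14] to each context, with a common slope.

Fix a context with conditional source law $P$, and let $0<\beta<1$. Put $\tau(\theta)=\sum_s(P(s)-\theta)^+$. There is a unique $\theta\in(0,\max P)$ with $\tau(\theta)=\theta(1-\beta)/\beta$, and it increases continuously with $\beta$. Define
$$P_Z(z)=\frac{(P(z)-\theta)^+}{\tau(\theta)},\qquad P(s|z)=\min(P(s),\theta)+\tau(\theta)\,1\{s=z\}. \tag{28}$$
The source marginal is $P$.

Let $c(s)=\min(P(s),\theta)/\beta$. Then $P(s|z)=c(s)\beta^{1\{s\ne z\}}$ on the support of $P_Z$, and $\sum_sc(s)\beta^{1\{s\ne z\}}\le1$ for every $z$. By Gibbs' inequality, every test channel satisfies
$$H(S|Z)\le-\mathrm E[\log c(S)]+\Pr[S\ne Z]\log(1/\beta),$$
with equality for (28). Using the same $\beta$ in all contexts therefore attains the minimum in (2) at the resulting distortion.

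Within a context, the distortion is $1-\theta-\tau(\theta)$. It is continuous and nondecreasing in $\beta$, and runs from $0$ to $1-\max P$. At $\beta=0$ take $Z=S$, and at $\beta=1$ take a most likely symbol. This family covers the whole rate-distortion curve.

Finally, let $\beta<\tilde\beta<1$, with thresholds $\theta<\tilde\theta$, and define
$$P(z|\tilde z)=\frac{\min(P(z),\tilde\theta)-\min(P(z),\theta)+\tau(\tilde\theta)\,1\{z=\tilde z\}}{\tau(\theta)}.$$
Since $\sum_z\min(P(z),\theta)=1-\tau(\theta)$, this is a probability kernel. It maps $P_{\tilde Z}$ to $P_Z$, and its composition with (28) is the backward channel for $\tilde\beta$. The case $\tilde\beta=1$ is trivial, since $\tilde Z$ is then constant given the context.

Concatenating these kernels gives optimal test channels with $S-Z_K-\dots-Z_1$ Markov given $S'$. This proves (3). ∎
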